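\documentclass[11pt]{amsart}

\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{coro}[lm]{Corollary}

\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sn}{\mathrm{sn}}

\title[Sharp forms of Cheng's inequality]{Sharp forms of Cheng's eigenvalue-diameter inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constant in Cheng's 1975 upper bound for the $k-$th Laplace eigenvalue of a closed manifold with nonnegative Ricci curvature and diameter $D$, for every $k$, in dimensions $2$ and $3$. In dimension $3$ any lower Ricci bound is allowed. In every dimension $N$ we prove $\mu_k\le \pi^2\,(k+N/2)^2/D^2$, where $N/2$ can not be replaced by a number smaller than $(N-1)/2$. For $N\ge4$ and $k\ge2$ the exact constant is not determined.
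\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Let $M$ be a closed connected Riemannian manifold of dimension $N\ge 2$. The eigenvalues $0=\mu_0(M)<\mu_1(M)\le\mu_2(M)\le\dots$ of its Laplacian are given by
\begin{equation}
\label{minmax}
\mu_k(M)=\min_{E}\,\max_{v\in E\setminus\{0\}}\frac{\displaystyle\int_M|\nabla v|^2}{\displaystyle\int_M v^2},
\end{equation}
where $E$ ranges over the $(k+1)-$dimensional subspaces of $W^{1,2}(M)$. We ask how large they can be when the Ricci curvature is nonnegative and the diameter is given. That is, for $k\ge1$ we want to compute
\begin{equation}
\label{problem}
\Lambda_{k,N}:=\sup\Big\{\mu_k(M)\,\diam(M)^2\,:\,\dim M=N,\ \Ric\ge0\Big\}.
\end{equation}
Throughout, $\nu=N/2-1$ and $j_{\nu,m}$ is the $m-$th positive zero of the Bessel function $J_\nu$. The classical estimate is {\it Cheng's inequality} \cite{Ch}
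\begin{equation}
\label{cheng}
\Lambda_{k,N}\le (2\,k\,j_{\nu,1})^2,
\end{equation}
obtained by lining up $k+1$ disjoint balls along a diameter. It is sharp for $k=1$. Since $2\,j_{\nu,1}\sim N$, its right-hand side is of order $k^2N^2$. The inequality has been extended to metric measure spaces \cite{DDMT}. Another bound of order $k^2N^2$ follows from Liu's estimate $\mu_k\le C\,k^2\mu_1$, see \cite{Liu}. To our knowledge, the value of $\Lambda_{k,N}$ was not known for any $k\ge2$, and neither was its leading term as $k\to\infty$.
\par
The corresponding problem for the Neumann eigenvalues of convex subsets of $\mathbb{R}^N$ is completely solved. By the work of Kr\"oger \cite{Kr} and of Henrot and Michetti \cite{HM}, the supremum in that class is
\begin{equation}
\label{kroger}
\mathcal{K}_{k,N}:=\left\{\begin{array}{ll}
\big(2\,j_{0,1}+(k-1)\,\pi\big)^2,&\mbox{ if }N=2,\\[1ex]
\big(j_{\nu,\lfloor (k+1)/2\rfloor}+j_{\nu,\lceil (k+1)/2\rceil}\big)^2,&\mbox{ if }N\ge3.
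\end{array}\right.
\end{equation}
In particular $\mathcal{K}_{k,3}=(k+1)^2\pi^2$. Quantitative versions have recently been proved by Bucur, Gentile and Henrot \cite{BGH}. These results are obtained by projecting the set on a diameter, and they rest on Brunn's theorem: the $(N-1)-$th root of the measure of parallel sections is concave. A manifold has no such projection. The distance from a point can not replace it, since this concavity fails for distance spheres already on a flat torus.

\subsection{The optimal constant in dimensions two and three}
Our starting point is the argument of Brasco, Nitsch and Trombetti \cite{BNT} for the first Neumann eigenvalue of the $p-$Laplacian on convex sets, which is akin to Cheng's and needs no projection. They center a radial Dirichlet eigenfunction at each end of a diameter, and convexity gives a sign to the error in an integration by parts. Optimality is then shown by collapsing double cones to a weighted interval.
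\par
We keep the two caps and the collapse. For $k\ge2$, the loss in \eqref{cheng} comes from the $k-1$ intermediate balls, and we replace them by spherical shells. In Theorem \ref{teo:sharp} this solves problem \eqref{problem} for $N=2$ and $N=3$:
\begin{equation}
\label{main}
\Lambda_{k,2}=\big(2\,j_{0,1}+(k-1)\,\pi\big)^2\qquad\mbox{ and }\qquad\Lambda_{k,3}=(k+1)^2\,\pi^2.
\end{equation}
The shells are estimated by the second variation of a weighted length. This technique is due to Schoen and Yau \cite{SY} and Shen and Ye \cite{ShY}; see also Antonelli and Xu \cite{AX}. In dimension $3$ it gives the optimal constant under any lower bound $\Ric\ge2K$, namely
\[
\mu_k(M)\le\frac{(k+1)^2\,\pi^2}{\diam(M)^2}-K.
\]

\subsection{Higher dimensions}
For $N\ge4$ that estimate for shells is false, and a different argument is needed. We merge the distances from the two ends of a diameter into a single function, by solving a double obstacle problem. The level sets of this function satisfy a differential inequality, which takes the place of Brunn's theorem. As a result, in every dimension we get
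\begin{equation}
\label{main2}
\mu_k(M)\le\frac{\pi^2}{\diam(M)^2}\,\left(k+\frac N2\right)^2.
\end{equation}
Thus the dimension is {\it added} to the index, whereas in \eqref{cheng} it multiplies it. For $N\ge4$, Theorem \ref{teo:high} and Corollary \ref{coro:asym} give the following:
\begin{itemize}
\item $\Lambda_{k,N}\sim\pi^2k^2$ as $k\to\infty$;
\vskip.1cm
\item every limit point of $\sqrt{\Lambda_{k,N}}/\pi-k$ lies between $\frac{N-1}{2}$ and $\frac{N-1}{2}+\frac{1}{4\,(N-2)}$;
\vskip.1cm
\item $\Lambda_{k,N}\ge\mathcal{K}_{k,N}$, and their ratio tends to $1$ both as $k/N\to\infty$ and as $k/N\to0$.
\end{itemize}
We expect that $\Lambda_{k,N}=\mathcal{K}_{k,N}$ for $N\ge4$ and $k\ge2$ as well, but we do not prove it.

\subsection{Plan of the paper}
Section \ref{sec:2} contains the estimates for caps and shells. We prove \eqref{main} in Section \ref{sec:3} and \eqref{main2} in Section \ref{sec:4}. Section \ref{sec:5} treats other curvature bounds in dimension $3$. The collapsing spheres, from which all our lower bounds come, are constructed in Appendix \ref{sec:app}.

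\section{Preliminaries}
\label{sec:2}

Manifolds are smooth, closed and connected, and integrals on them are taken with respect to the Riemannian volume. For a nonempty open set $A\subset M$ we put
\[
\lambda(A)=\inf\left\{\int_A|\nabla v|^2\,:\,v\in W^{1,2}_0(A),\ \int_A v^2=1\right\}.
\]
If $A_0,\dots,A_k$ are pairwise disjoint, then \eqref{minmax} gives
\begin{equation}
\label{disjoint}
\mu_k(M)\le\max_{0\le i\le k}\lambda(A_i).
\end{equation}
Let $r$ be the distance from a point. It is Lipschitz and $|\nabla r|=1$ almost everywhere. If $\Ric\ge0$, the Laplacian comparison theorem (see \cite[Chapter I]{SYb}) states that
\begin{equation}
\label{comparison}
-\int_M\langle\nabla r,\nabla\varphi\rangle\le\int_M\frac{N-1}{r}\,\varphi,\qquad\mbox{ for every Lipschitz }\varphi\ge0.
\end{equation}
This plays the role that convexity has in \cite{BNT}. The estimate for the caps is Cheng's \cite{Ch}, and we recall its proof.

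\begin{lm}
\label{lm:cap}
Let $\Ric\ge0$ and let $B\subset M$ be an open ball of radius $R$. Then $\lambda(B)\le j_{\nu,1}^2/R^2$.
\end{lm}
\begin{proof}
Let $U:[0,R]\to[0,+\infty)$ be the profile of the first Dirichlet eigenfunction of a Euclidean ball of radius $R$, so that $U'\le0$ and $U(R)=0$. We use \eqref{comparison} with $\varphi=-U(r)\,U'(r)\,1_B$, where $r$ is the distance from the center. This gives
\[
\int_B U'(r)^2\le-\int_B U(r)\left(U''(r)+\frac{N-1}{r}\,U'(r)\right)=\frac{j_{\nu,1}^2}{R^2}\int_B U(r)^2.
\]
Since $U(r)\in W^{1,2}_0(B)$, the claim follows.
\end{proof}

The next lemma comes from the computation of \cite{SY,ShY}, performed with the square of a supersolution as weight. No regularity is required of the boundary of the shell.

\begin{lm}
\label{lm:shell}
Let $N\in\{2,3\}$ and $\Ric\ge\kappa$, with $\kappa\in\mathbb{R}$. Let $r$ be the distance from a point and let $0\le r_1<r_2\le\max_M r$. Then the shell $A=\{r_1<r<r_2\}$ satisfies
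\[
\lambda(A)\le\frac{\pi^2}{(r_2-r_1)^2}-\frac\kappa2.
\]
\end{lm}
\begin{proof}
Fix $\lambda<\lambda(A)$. By coercivity there is $u\in W^{1,2}_0(A)$ solving $-\Delta u-\lambda\,u=1$. It is smooth in $A$, and testing with its negative part shows that $u\ge0$. At a zero of $u$ in $A$ we would have $\Delta u\ge0$, against the equation. Hence $w=\log u$ is smooth in $A$ and
\begin{equation}
\label{logu}
\Delta w\le-\lambda-|\nabla w|^2.
\end{equation}
Take $r_1<r_1'<r_2'<r_2$. We minimize $\int_\gamma u^2\,ds$ among the rectifiable curves in the compact set $\{r_1'\le r\le r_2'\}$ which join $\{r=r_1'\}$ to $\{r=r_2'\}$. This class is not empty, and a minimizer $\gamma:[0,L]\to A$ exists by the Ascoli--Arzel\`a theorem. We parametrize it by arclength, so that $L\ge r_2'-r_1'$. By minimality, only its endpoints lie on the two level sets. On $(0,L)$ it is therefore a reparametrized geodesic of a smooth conformal metric, and in particular it is smooth.
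\par
Let $\tau=\gamma'$. Choose an orthonormal frame $E_1,\dots,E_{N-1}$ normal to $\gamma$ and parallel for the normal connection. For $\eta\in C^\infty_0((0,L))$ and small $\varepsilon$, the curves $\gamma_\varepsilon=\exp_\gamma(\varepsilon\,\eta\,E_i)$ are admissible. Writing $w_i=\langle\nabla w,E_i\rangle$, up to $O(\varepsilon^3)$ we have
\[
\begin{split}
|\gamma_\varepsilon'|&=1-\varepsilon\,\eta\,\langle\nabla_\tau\tau,E_i\rangle+\frac{\varepsilon^2}{2}\,\Big((\eta')^2-\eta^2\,\mathrm{Sec}(\tau,E_i)\Big),\\
u(\gamma_\varepsilon)^2&=u(\gamma)^2\,\Big(1+2\,\varepsilon\,\eta\,w_i+\varepsilon^2\eta^2\,\big(2\,w_i^2+\nabla^2w(E_i,E_i)\big)\Big).
\end{split}
\]
The first variation vanishes, so $\langle\nabla_\tau\tau,E_i\rangle=2\,w_i$. The second variations are nonnegative, and their sum over $i$ gives
\[
0\le\int_0^L u^2\left[(N-1)\,(\eta')^2+\eta^2\left(2\,\Delta w-2\,\nabla^2w(\tau,\tau)-4\sum_i w_i^2-\Ric(\tau,\tau)\right)\right]ds.
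\]
Set $y=(w\circ\gamma)'$. Then $y'=\nabla^2w(\tau,\tau)+2\sum_i w_i^2$ and $y^2\le|\nabla w|^2$. By \eqref{logu},
\[
0\le\int_0^L u^2\,\Big[(N-1)\,(\eta')^2-\eta^2\,\big(2\,\lambda+\kappa+2\,y'+2\,y^2\big)\Big]\,ds.
\]
We now take $\eta=\psi/u$ with $\psi\in C^\infty_0((0,L))$. We have $u\,\eta'=\psi'-y\,\psi$ and
\[
\int_0^L\psi^2\,(y'+y^2)\,ds=\int_0^L(\psi'-y\,\psi)^2\,ds-\int_0^L(\psi')^2\,ds.
\]
Therefore
\begin{equation}
\label{stability}
(2\,\lambda+\kappa)\int_0^L\psi^2\,ds\le2\int_0^L(\psi')^2\,ds+(N-3)\int_0^L(\psi'-y\,\psi)^2\,ds.
\end{equation}
For $N\le3$ the last term can be dropped, and we obtain $\lambda+\kappa/2\le\pi^2/L^2\le\pi^2/(r_2'-r_1')^2$. It remains to let $r_i'\to r_i$ and $\lambda\to\lambda(A)$.
\end{proof}

\section{The sharp inequality in dimensions two and three}
\label{sec:3}

We can now solve problem \eqref{problem} in low dimension. Since $j_{1/2,m}=m\,\pi$, the two cases can be stated together.

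\begin{teo}
\label{teo:sharp}
Let $N\in\{2,3\}$ and $k\ge1$. Every $N-$dimensional manifold $M$ with $\Ric\ge0$ satisfies
\begin{equation}
\label{sharp}
\mu_k(M)\le\left(\frac{2\,j_{\nu,1}+(k-1)\,\pi}{\diam(M)}\right)^2.
\end{equation}
The constant is optimal, even among metrics on $\mathbb{S}^N$ with nonnegative sectional curvature. Thus $\Lambda_{k,N}=\mathcal{K}_{k,N}$.
\end{teo}
\begin{proof}
We set
\[
j=j_{\nu,1},\qquad D=2\,j+(k-1)\,\pi,\qquad t_i=j+(i-1)\,\pi\quad\mbox{ for }i=1,\dots,k.
\]
By scaling, it is enough to show that the supremum of $\mu_k$ among manifolds of diameter $D$ equals $1$.
\vskip.2cm\noindent
\emph{Proof of \eqref{sharp}.} Let $x_0,x_1\in M$ be at distance $D$ and let $r=d(x_0,\cdot)$. We consider the two caps and the $k-1$ shells
\[
A_0=B_j(x_0),\qquad A_k=B_j(x_1),\qquad A_i=\{t_i<r<t_{i+1}\}\quad\mbox{ for }i=1,\dots,k-1.
\]
On $A_k$ we have $r>D-j=t_k$, so these sets are pairwise disjoint. Lemma \ref{lm:cap} gives $\lambda(A_i)\le1$ for the caps, and Lemma \ref{lm:shell} gives the same for the shells. By \eqref{disjoint}, $\mu_k(M)\le1$.
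\vskip.2cm\noindent
\emph{Optimality of \eqref{sharp}.} We apply Lemma \ref{lm:collapse} with $K=0$ and
\[
g(t)=G(t,t_1)+G(t,t_k)=\min\{t,\,j,\,D-t\}.
\]
The numbers $\sigma_0$ and $\sigma_k$ of that lemma are the first Dirichlet eigenvalue of a Euclidean ball of radius $j$. The other ones are the first Dirichlet eigenvalue of an interval of length $\pi$. They are all equal to $1$. We thus obtain spheres $M_\varepsilon$ of diameter $D$ and nonnegative sectional curvature, such that $\liminf_{\varepsilon\to0}\mu_k(M_\varepsilon)\ge1$.
\end{proof}

\section{The case $N\ge4$}
\label{sec:4}

For $N\ge4$ the last term of \eqref{stability} has the wrong sign, and Lemma \ref{lm:shell} fails for Euclidean shells. We will instead reduce the whole problem to an interval. In this section $N\ge4$, $\Ric\ge0$, and $x_0,x_1\in M$ are at distance $D=\diam(M)$. For $0<t<D$ we write
\[
P(t)=\frac{N-1}{t},\qquad Q(t)=\frac{N-1}{D-t},\qquad\beta=\frac{N-2}{N-1}.
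\]

\subsection{A substitute for Brunn's theorem}
The functions
\[
r=d(x_0,\cdot)\qquad\mbox{ and }\qquad\ell=D-d(x_1,\cdot)
\]
satisfy $0\le\ell\le r\le D$. The Laplacian of $r$ is bounded from above and that of $\ell$ from below. We look for a function between them which has both properties. Gigli and Mosconi \cite{GM} used a double obstacle problem for the same purpose, in order to regularize Kantorovich potentials. We also need the exact Lipschitz constant and property (iii) below, so we give a direct construction.

\begin{lm}
\label{lm:T}
There is a $1-$Lipschitz function $T:M\to[0,D]$, with $T(x_0)=0$ and $T(x_1)=D$, such that in the open set $\{0<T<D\}$:
\begin{itemize}
\item[(i)] $T\in W^{2,m}_{\rm loc}$ for every $m<\infty$;
\item[(ii)] $-Q(T)\le\Delta T\le P(T)$ almost everywhere;
\item[(iii)] $\Delta T=0$ almost everywhere on $\{|\nabla T|<1\}$.
\end{itemize}
\end{lm}
\begin{proof}
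For $\varepsilon>0$, let $T_\varepsilon$ be a minimizer in $W^{1,2}(M)$ of the convex coercive functional
\[
v\mapsto\int_M|\nabla v|^2+\frac1\varepsilon\int_M\Big[(v-r)_+^2+(\ell-v)_+^2\Big].
\]
It solves
\begin{equation}
\label{penalized}
\varepsilon\,\Delta T_\varepsilon=(T_\varepsilon-r)_+-(\ell-T_\varepsilon)_+.
\end{equation}
\emph{Bounds for the Laplacian.} Let $\delta^2=(N-1)\,\varepsilon$, with $\delta>0$. Define $\phi(t)=2\,\delta$ for $0\le t\le\delta$ and $\phi(t)=t+\delta^2/t$ for $t\ge\delta$. This is a nondecreasing $C^{1,1}$ function, and
\begin{equation}
\label{phi}
0\le\phi(t)-t\le\min\{2\,\delta,\ \delta^2/t\}.
\end{equation}
For $t>\delta$ we have
\[
\phi''+\frac{N-1}{t}\,\phi'=\frac{N-1}{t}-(N-3)\,\frac{\delta^2}{t^3}\le\frac{\phi(t)-t}{\varepsilon},
\]
while for $t<\delta$ the left-hand side vanishes. By \eqref{comparison}, tested with $\phi'(r)\,\varphi$, we get $\varepsilon\,\Delta\phi(r)\le\phi(r)-r$ in the weak sense. We subtract this from \eqref{penalized} and test with $z=(T_\varepsilon-\phi(r))_+$. Since $T_\varepsilon>r\ge\ell$ where $z>0$, we obtain
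\[
\varepsilon\int_M|\nabla z|^2+\int_M z^2\le0.
\]
Thus $T_\varepsilon\le\phi(r)$. Exchanging $x_0$ and $x_1$ gives $D-T_\varepsilon\le\phi(D-\ell)$. By \eqref{penalized} and \eqref{phi},
\begin{equation}
\label{bounds}
\ell-2\,\delta\le T_\varepsilon\le r+2\,\delta\qquad\mbox{ and }\qquad-\frac{N-1}{D-\ell}\le\Delta T_\varepsilon\le\frac{N-1}{r}.
\end{equation}
\emph{Bound for the gradient.} The right-hand side of \eqref{penalized} is bounded, so $T_\varepsilon\in C^1(M)$. The right-hand side is then Lipschitz, so $T_\varepsilon\in W^{3,m}(M)$ for every $m<\infty$. Set $e=|\nabla T_\varepsilon|^2$. By Bochner's formula, almost everywhere
\[
\frac\varepsilon2\,\Delta e\ge\varepsilon\,\langle\nabla T_\varepsilon,\nabla\Delta T_\varepsilon\rangle
=1_{\{T_\varepsilon>r\}}\,\big(e-\langle\nabla T_\varepsilon,\nabla r\rangle\big)+1_{\{T_\varepsilon<\ell\}}\,\big(e-\langle\nabla T_\varepsilon,\nabla\ell\rangle\big).
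\]
The last expression is nonnegative on $\{e>1\}$. Multiplying by $(e-1)_+$ and integrating, we find that $(e-1)_+$ is constant. It vanishes at a maximum point of $T_\varepsilon$, hence $|\nabla T_\varepsilon|\le1$.
\vskip.2cm\noindent
\emph{Passage to the limit.} Along a sequence $\varepsilon\to0$, the functions $T_\varepsilon$ converge uniformly to a $1-$Lipschitz function $T$ with $\ell\le T\le r$. In particular $T(x_0)=0$ and $T(x_1)=D$. The second estimate in \eqref{bounds} passes to the limit away from $x_0$ and $x_1$. This gives (ii), and (i) follows by elliptic regularity. By \eqref{penalized}, $T$ is harmonic in the open set $\{\ell<T<r\}$. Almost everywhere outside this set, $\nabla T$ equals $\nabla r$ or $\nabla\ell$ and thus has length $1$. This proves (iii).
\end{proof}

The next result is the main step of this section.

\begin{prop}
\label{prop:brunn}
There is a positive locally Lipschitz function $a$ on $(0,D)$ such that
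\begin{equation}
\label{push}
\int_{\{0<T<D\}}\chi(T)\,|\nabla T|^2=\int_0^D\chi\,a\,dt,\qquad\mbox{ for every Borel function }\chi\ge0.
\end{equation}
It satisfies $-Q\le a'/a\le P$ and, in the sense of distributions,
\begin{equation}
\label{brunn}
a''\le\beta\,\big[(P-Q)\,a'+P\,Q\,a\big].
\end{equation}
\end{prop}
\begin{proof}
We work in $\{0<T<D\}$ and set $e=|\nabla T|^2\le1$. Let $a$ be, for the moment, the image under $T$ of the measure with density $e$. By (iii) we have $\Delta T=e\,\Delta T$. Hence, by (ii), the image of the measure with density $\Delta T$ is $H\,a$, for a Borel function $H$ with $-Q\le H\le P$. For $\chi\in C^\infty_0((0,D))$,
\[
\int\chi'(T)\,e=-\int\chi(T)\,\Delta T,
\]
which means that $a'=H\,a$ as distributions. Since its derivative is a measure, $a$ is a locally bounded function. By the same equation it is locally Lipschitz, and either positive or identically zero. The second case is excluded because $T$ is not constant.
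\par
To prove \eqref{brunn} we use Bochner's formula in the integrated form
\[
\int\Big\langle\nabla\varphi,\ \Delta T\,\nabla T-\frac12\,\nabla e\Big\rangle=\int\varphi\,\Big(|\nabla^2T|^2-(\Delta T)^2+\Ric(\nabla T,\nabla T)\Big).
\]
By (i) and approximation, this holds for all compactly supported $\varphi\in W^{1,4}$. Almost everywhere on $\{e=1\}$ we have $\nabla e=0$, so $\nabla T$ lies in the kernel of $\nabla^2T$ and $|\nabla^2T|^2\ge(\Delta T)^2/(N-1)$. Almost everywhere on $\{e<1\}$ we have $\Delta T=0$. In both cases
\[
\Delta T\,\nabla e=0\qquad\mbox{ and }\qquad|\nabla^2T|^2-(\Delta T)^2\ge-\beta\,(\Delta T)^2.
\]
We choose $\varphi=\chi(T)\,e^n$, where $n\ge1$ is an integer and $0\le\chi\in C^\infty_0((0,D))$. We get
\[
\int\chi'(T)\,\Delta T-\frac12\int\chi'(T)\,e^n\,\langle\nabla T,\nabla e\rangle-\frac n2\int\chi(T)\,e^{n-1}\,|\nabla e|^2\ge-\beta\int\chi(T)\,(\Delta T)^2.
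\]
The third integral is nonnegative and can be discarded. The second one tends to $0$ as $n\to\infty$ by dominated convergence, because $e^n\,\nabla e\to0$ almost everywhere. Therefore
\begin{equation}
\label{riccati}
-\int_0^D\chi'\,a'\,dt\le\beta\int\chi(T)\,(\Delta T)^2.
\end{equation}
Finally, (ii) says that $(P(T)-\Delta T)\,(Q(T)+\Delta T)\ge0$. Multiplying by $e$ and using (iii), we obtain
\[
(\Delta T)^2\le\big(P(T)-Q(T)\big)\,\Delta T+P(T)\,Q(T)\,e.
\]
Inserting this in \eqref{riccati} gives \eqref{brunn}.
\end{proof}

\subsection{The eigenvalue bounds}
We now use functions of $T$ in the min-max formula.

\begin{teo}
\label{teo:high}
Let $N\ge4$ and $k\ge1$. Then
\begin{equation}
\label{high}
\mathcal{K}_{k,N}\le\Lambda_{k,N}\le\pi^2\left(k+\frac{1+\sqrt{N^2-3\,N+3}}{2}\right)^2<\pi^2\left(k+\frac N2\right)^2.
\end{equation}
Moreover,
\begin{equation}
\label{second}
\frac{N-1}{2}\le\liminf_{k\to\infty}\left(\frac{\sqrt{\Lambda_{k,N}}}{\pi}-k\right)\le\limsup_{k\to\infty}\left(\frac{\sqrt{\Lambda_{k,N}}}{\pi}-k\right)\le\frac{1+\sqrt{(N-2)^2+1}}{2}.
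\end{equation}
\end{teo}
\begin{proof}
\emph{Upper bounds.} We scale so that $D=\pi$ and set $H=a'/a$. With each $\psi\in C^\infty_0((0,\pi))$ we associate the Lipschitz function $v=\psi(T)/\sqrt{a(T)}$, extended by zero to $M$. By \eqref{push} and $|\nabla T|\le1$,
\begin{equation}
\label{transplant}
\int_M v^2\ge\int_0^\pi\psi^2\,dt\qquad\mbox{ and }\qquad\int_M|\nabla v|^2=\int_0^\pi\left(\psi'-\frac H2\,\psi\right)^2dt.
\end{equation}
Testing \eqref{brunn} with the compactly supported Lipschitz function $\psi^2/a$ gives
\[
\int_0^\pi\big(H^2\psi^2-2\,H\,\psi\,\psi'\big)\,dt\le\beta\int_0^\pi\big[(P-Q)\,H+P\,Q\big]\,\psi^2\,dt.
\]
We use this to estimate the mixed term in \eqref{transplant}, and find
\[
\begin{split}
\int_M|\nabla v|^2&\le\int_0^\pi(\psi')^2\,dt+\int_0^\pi\left[\frac\beta2\,(P-Q)\,H-\frac{H^2}{4}+\frac\beta2\,P\,Q\right]\psi^2\,dt\\
&\le\int_0^\pi\big[(\psi')^2+V\,\psi^2\big]\,dt,
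\end{split}
\]
where, by maximizing with respect to $H$,
\[
V=\frac{\beta^2}{4}\,(P-Q)^2+\frac\beta2\,P\,Q=\frac{(N-2)^2}{4}\left(\frac1{t^2}+\frac1{(\pi-t)^2}\right)+\frac{N-2}{2\,t\,(\pi-t)}.
\]
We claim that for $\alpha\ge1$ and $C\ge0$
\begin{equation}
\label{PT}
V\le\frac{\alpha\,(\alpha-1)}{\sin^2t}+C\qquad\Longrightarrow\qquad\mu_k(M)\le(k+\alpha)^2+C.
\end{equation}
Indeed, let $C_i^{(\alpha)}$ be the Gegenbauer polynomials. The functions $\psi_i(t)=(\sin t)^\alpha\,C_i^{(\alpha)}(\cos t)$ belong to $W^{1,2}_0((0,\pi))$, are orthogonal in $L^2$, and solve (see \cite[Section 4.7]{Sz})
\[
-\psi_i''+\frac{\alpha\,(\alpha-1)}{\sin^2t}\,\psi_i=(i+\alpha)^2\,\psi_i,\qquad i=0,1,\dots
\]
The quadratic form of this operator is continuous on $W^{1,2}_0((0,\pi))$, by Hardy's inequality. We may thus approximate $\psi_0,\dots,\psi_k$ by functions in $C^\infty_0((0,\pi))$. The map $\psi\mapsto v$ is linear and injective, so \eqref{PT} follows from \eqref{minmax}.
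\par
Since $1/\sin^2t=\sum_{m\in\mathbb{Z}}(t-m\,\pi)^{-2}$, we have
\[
\frac{2}{t\,(\pi-t)}\le\frac1{t^2}+\frac1{(\pi-t)^2}\le\frac1{\sin^2t}.
\]
Thus \eqref{PT} applies with $C=0$ and $\alpha\,(\alpha-1)=(N-1)\,(N-2)/4$. This is the upper bound in \eqref{high}.
\par
The last term of $V$ has only simple poles. Hence for every $\varepsilon>0$ we can also apply \eqref{PT} with $\alpha\,(\alpha-1)=(N-2)^2/4+\varepsilon$ and a constant $C$ depending only on $N$ and $\varepsilon$. Letting $k\to\infty$ and then $\varepsilon\to0$ gives the upper bound in \eqref{second}.
\vskip.2cm\noindent
\emph{Lower bounds.} Let $m=\lfloor(k+1)/2\rfloor$, $m'=k+1-m$ and $D=j_{\nu,m}+j_{\nu,m'}$. We apply Lemma \ref{lm:collapse} with $K=0$, with the $k$ points
\[
j_{\nu,1}<\dots<j_{\nu,m}=D-j_{\nu,m'}<\dots<D-j_{\nu,1},
\]
and with the double cone profile $g(t)=G(t,j_{\nu,m})$. Each $\sigma_i$ is the first Dirichlet eigenvalue of a nodal domain of $|x|^{-\nu}J_\nu(|x|)$ in $\mathbb{R}^N$, so it equals $1$. Hence $\Lambda_{k,N}\ge D^2=\mathcal{K}_{k,N}$. The lower bound in \eqref{second} now follows from McMahon's expansion $j_{\nu,m}=(m+\nu/2-1/4)\,\pi+o(1)$, see \cite[Chapter XV]{Wa}.
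\end{proof}

Since $j_{0,1}<\pi$, Theorems \ref{teo:sharp} and \ref{teo:high} together prove \eqref{main2} for every $N\ge2$. The function $T$ also gives the right leading term when the dimension is much larger than the index.

\begin{coro}
\label{coro:asym}
For $N\ge4$ and $k\ge1$ we have
\begin{equation}
\label{largeN}
\sqrt{\Lambda_{k,N}}\le\left(\sqrt{N-1}+\sqrt{(k+1)\,\pi}\right)^2.
\end{equation}
The ratio $\Lambda_{k,N}/\mathcal{K}_{k,N}$ tends to $1$ as $k/N\to0$ and as $k/N\to\infty$.
\end{coro}
\begin{proof}
Let $D=\pi$. In \eqref{transplant} we take $\psi$ supported in the interval of length $L<\pi$ centered at $\pi/2$. On this interval $|H|/2\le(N-1)/(\pi-L)$. By the triangle inequality in $L^2$ and \eqref{minmax},
\[
\sqrt{\mu_k(M)}\le\frac{(k+1)\,\pi}{L}+\frac{N-1}{\pi-L}.
\]
Optimizing in $L$ gives \eqref{largeN}. Next, $j_{\nu,1}>\nu$ and $j_{\nu,m}\ge j_{1/2,m}=m\,\pi$, see again \cite{Wa}. Thus $\sqrt{\mathcal{K}_{k,N}}\ge\max\{N-2,\,(k+1)\,\pi\}$. The two limits follow from this, \eqref{largeN} and \eqref{high}.
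\end{proof}

\begin{oss}[The remaining gap]
If $\Delta T$ were equal to $H(T)\,|\nabla T|^2$, then \eqref{riccati} would give $a''\le\beta\,(a')^2/a$. This is the concavity of $a^{1/(N-1)}$, on which the Euclidean result \eqref{kroger} rests. The gap in Theorem \ref{teo:high} is therefore due to the oscillation of $\Delta T$ along the level sets of $T$, which we control only through Lemma \ref{lm:T} (ii).
\end{oss}

\section{Other curvature bounds in dimension three}
\label{sec:5}

For $N=3$, $\Ric\ge2K$ and diameter $D$, Cheng's estimate reads $\mu_k\le4\,k^2\pi^2/D^2-K$. Its optimal form is as follows.

\begin{teo}
\label{teo:K}
Let $K\in\mathbb{R}$ and $k\ge1$. Every three-dimensional manifold $M$ with $\Ric\ge2K$ and diameter $D$ satisfies
\[
\mu_k(M)\le\frac{(k+1)^2\,\pi^2}{D^2}-K.
\]
For every $D>0$ with $K\,D^2<\pi^2$, the right-hand side is the supremum of $\mu_k$ in this class.
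\end{teo}
\begin{proof}
Let $t_i=i\,D/(k+1)$ and let $r$ be the distance from one end of a diameter. The inequality follows from \eqref{disjoint} and Lemma \ref{lm:shell}, applied with $\kappa=2K$ to the shells $\{t_i<r<t_{i+1}\}$, $i=0,\dots,k$.
\par
For the optimality we use Lemma \ref{lm:collapse} with $g(t)=G(t,t_1)$. On each $(t_i,t_{i+1})$ we have $g''=-K\,g$. Hence $v(t)=\sin((k+1)\,\pi\,t/D)/g(t)$ solves there
\[
-(g^2\,v')'=\left(\frac{(k+1)^2\,\pi^2}{D^2}-K\right)g^2\,v.
\]
On each interval $v$ has constant sign and is smooth up to the endpoints, and it vanishes at $t_1,\dots,t_k$. It is thus the first eigenfunction on each interval, and $\sigma_i=(k+1)^2\pi^2/D^2-K$ for every $i$.
\end{proof}

By the theorems of Myers and Cheng \cite{Ch}, the restriction $K\,D^2<\pi^2$ excludes only the round sphere.

\appendix

\section{Spheres collapsing to an interval}
\label{sec:app}

This is the counterpart, for closed manifolds and higher eigenvalues, of the collapsing convex sets in \cite{BNT,Kr}. Let $N\ge2$, $K\in\mathbb{R}$ and $D>0$, with $K\,D^2<\pi^2$. Let $\sn$ solve $\sn''+K\,\sn=0$, with $\sn(0)=0$ and $\sn'(0)=1$. It is positive on $(0,D]$. The Dirichlet Green function of $-d^2/dt^2-K$ on $(0,D)$ is
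\[
G(t,s)=\frac{\sn(\min\{t,s\})\ \sn(D-\max\{t,s\})}{\sn(D)}.
\]
Fix $0=t_0<t_1<\dots<t_k<t_{k+1}=D$ and
\[
g(t)=\sum_{i=1}^kc_i\,G(t,t_i),\qquad\mbox{ with }c_i\ge0\mbox{ not all zero}.
\]
For $i=0,\dots,k$ we define
\begin{equation}
\label{sigma}
\sigma_i=\inf_v\frac{\displaystyle\int_{t_i}^{t_{i+1}}(v')^2\,g^{N-1}\,dt}{\displaystyle\int_{t_i}^{t_{i+1}}v^2\,g^{N-1}\,dt},
\end{equation}
among the nonzero Lipschitz functions which vanish at those endpoints that lie in $(0,D)$.

\begin{lm}
\label{lm:collapse}
For small $\varepsilon>0$ there are smooth Riemannian $N-$spheres $M_\varepsilon$, with diameter $D$ and sectional curvature at least $K$, such that
\[
\liminf_{\varepsilon\to0}\mu_k(M_\varepsilon)\ge\min_{0\le i\le k}\sigma_i.
\]
\end{lm}
\begin{proof}
\emph{The metrics.} Let $\theta_\varepsilon\in C^\infty_0((0,\varepsilon^2))$ be nonnegative, with integral $1$. We set
\[
\rho_\varepsilon(s)=\varepsilon\sum_{i=1}^kc_i\,\theta_\varepsilon(s-t_i)+b_0\,\theta_\varepsilon(s)+b_1\,\theta_\varepsilon(D-s),\qquad f_\varepsilon(t)=\int_0^DG(t,s)\,\rho_\varepsilon(s)\,ds.
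\]
The conditions $f_\varepsilon'(0)=1=-f_\varepsilon'(D)$ form a linear system for $(b_0,b_1)$, with matrix $\mathrm{Id}+O(\varepsilon^2)$ and right-hand side $(1,1)+O(\varepsilon)$. We take its solution, which is positive for small $\varepsilon$. Then $f_\varepsilon>0$ in $(0,D)$ and
\[
f_\varepsilon''+K\,f_\varepsilon=-\rho_\varepsilon\le0,\qquad f_\varepsilon=\varepsilon\,g+O(\varepsilon^2)\quad\mbox{ uniformly}.
\]
Moreover $f_\varepsilon(t)=\sn(t)$ near $0$ and $f_\varepsilon(t)=\sn(D-t)$ near $D$. Hence the warped product of $[0,D]$ and the unit sphere $\mathbb{S}^{N-1}$, with warping function $f_\varepsilon$, is a smooth sphere $M_\varepsilon$. Its poles are at distance $D$, and any two points are joined through one of the poles by a path of length at most $D$. Thus $\diam(M_\varepsilon)=D$.
\par
The sectional curvatures lie between $-f_\varepsilon''/f_\varepsilon\ge K$ and $(1-(f_\varepsilon')^2)/f_\varepsilon^2$. So we have to check that $F=(f_\varepsilon')^2+K\,f_\varepsilon^2\le1$. The formula for $G$ shows that $f_\varepsilon'=O(\varepsilon)$ on $[\varepsilon^2,D-\varepsilon^2]$, which settles this interval. It also shows that $f_\varepsilon'\ge-C\,\varepsilon$ on $[0,\varepsilon^2]$. At the points of $[0,\varepsilon^2]$ where $F>1/2$ we thus have $f_\varepsilon'>0$ and $F'=-2\,\rho_\varepsilon\,f_\varepsilon'\le0$. Since $F(0)=1$, this gives $F\le1$ on $[0,\varepsilon^2]$. The other end is treated in the same way.
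\vskip.2cm\noindent
\emph{The eigenvalues.} For $v\in C^\infty(M_\varepsilon)$, let $\overline v(t)$ be its average on $\{t\}\times\mathbb{S}^{N-1}$. The functions $\overline v$ and $v-\overline v$ are orthogonal, both in $L^2$ and for the Dirichlet integral. By the Poincar\'e inequality on $\mathbb{S}^{N-1}$,
\[
\int_{M_\varepsilon}|\nabla(v-\overline v)|^2\ge\frac{N-1}{\max f_\varepsilon^2}\int_{M_\varepsilon}(v-\overline v)^2.
\]
The span of the first $k+1$ eigenfunctions contains some $v\ne0$ with $\overline v(t_1)=\dots=\overline v(t_k)=0$. Therefore
\[
\mu_k(M_\varepsilon)\ge\min\left\{\sigma_{0,\varepsilon},\dots,\sigma_{k,\varepsilon},\ \frac{N-1}{\max f_\varepsilon^2}\right\},
\]
where $\sigma_{i,\varepsilon}$ is defined by \eqref{sigma} with $f_\varepsilon$ in place of $g$. The last entry diverges as $\varepsilon\to0$. For $1\le i\le k-1$ we have $f_\varepsilon/(\varepsilon\,g)\to1$ uniformly on $[t_i,t_{i+1}]$, hence $\sigma_{i,\varepsilon}\to\sigma_i$.
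\par
For $i=0$ we write each competitor as $v(t)=-\int_t^{t_1}v'(s)\,ds$. This shows that $\sigma_{0,\varepsilon}^{-1/2}$ is the norm of the integral operator on $L^2((0,t_1))$ with kernel
\[
\left(\frac{f_\varepsilon(t)}{f_\varepsilon(s)}\right)^{\frac{N-1}{2}}1_{\{t<s\}},
\]
and the same holds for $\sigma_0$ and $g$. The function $t\mapsto G(t,s)/\sn(D-t)$ is nondecreasing for each $s$, hence so is $f_\varepsilon(t)/\sn(D-t)$. It follows that the kernels are bounded independently of $\varepsilon$. They converge pointwise to the kernel associated with $g$, so the operators converge in the Hilbert--Schmidt norm. Thus $\sigma_{0,\varepsilon}\to\sigma_0$, and by symmetry $\sigma_{k,\varepsilon}\to\sigma_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AX} G. Antonelli, K. Xu, New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry, arXiv:2405.08918.

\bibitem{BNT} L. Brasco, C. Nitsch, C. Trombetti, An inequality \`a la Szeg\H{o}-Weinberger for the $p-$Laplacian on convex sets, Commun. Contemp. Math. {\bf 18} (2016), arXiv:1407.7422.

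\bibitem{BGH} D. Bucur, A. Gentile, A. Henrot, Quantitative Kr\"oger inequalities for Neumann eigenvalues of convex domains, arXiv:2604.13246.

\bibitem{Ch} S.-Y. Cheng, Eigenvalue comparison theorems and its geometric applications, Math. Z. {\bf 143} (1975), 289--297.

\bibitem{DDMT} G. B. De Luca, N. De Ponti, A. Mondino, A. Tomasiello, Cheng's eigenvalue comparison on metric measure spaces and applications, preprint (2025).

\bibitem{GM} N. Gigli, S. Mosconi, The abstract Lewy--Stampacchia inequality and applications, J. Math. Pures Appl. {\bf 104} (2015), 258--275.

\bibitem{HM} A. Henrot, M. Michetti, Optimal bounds for Neumann eigenvalues in terms of the diameter, SIAM J. Math. Anal. {\bf 56} (2024).

\bibitem{Kr} P. Kr\"oger, On upper bounds for high order Neumann eigenvalues of convex domains in Euclidean space, Proc. Amer. Math. Soc. {\bf 127} (1999), 1665--1669.

\bibitem{Liu} S. Liu, An optimal dimension-free upper bound for eigenvalue ratios, arXiv:1405.2213.

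\bibitem{SY} R. Schoen, S.-T. Yau, The existence of a black hole due to condensation of matter, Comm. Math. Phys. {\bf 90} (1983), 575--579.

\bibitem{SYb} R. Schoen, S.-T. Yau, {\it Lectures on Differential Geometry}, International Press, 1994.

\bibitem{ShY} Y. Shen, R. Ye, On stable minimal surfaces in manifolds of positive bi-Ricci curvatures, Duke Math. J. {\bf 85} (1996), 109--116.

\bibitem{Sz} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th edition, American Mathematical Society, 1975.

\bibitem{Wa} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
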